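\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{exe}{Example}

\newcommand{\proj}{{\mathbb P}}
\newcommand{\corp}{{\mathbb K}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calk}{{\mathcal K}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Multidegrees of Determinantal Cremona Transformations]{Sharp Bounds for the Multidegrees of Determinantal Cremona Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the multidegrees of a determinantal Cremona transformation of $\proj^n$ with generically reduced base scheme satisfy $\binom{n-k+2}{2}\le d_k\le\binom nk$ for $2\le k\le n$. We derive the lower bound from Kawamata--Viehweg vanishing, and we show that it is optimal by counting lattice paths in Ferrers diagrams. We also characterize equality in the upper bound. This corrects a theorem of Gonzalez-Sprinberg and Pan in every dimension $n\ge4$.
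\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\corp$ and an integer $n\ge2$. A birational map $F:\proj^n\dashrightarrow\proj^n$ is a \emph{determinantal Cremona transformation} if it is given by the signed maximal minors of an $(n+1)\times n$ matrix $M$ of linear forms, and these minors have no common factor. Its base scheme $B$ is Cohen--Macaulay of codimension $2$ and degree $\binom{n+1}2$. Its \emph{multidegree} $d_k$ is the degree of the strict transform $F(P)$ of a general linear subspace $P$ of dimension $k$. Thus $d_0=d_n=1$, $d_1=n$ and $d_{n-1}=\deg F^{-1}$. The multidegrees and the Segre numbers of $B$ determine each other.

Gonzalez-Sprinberg and Pan \cite{GSP} proved that the standard Cremona transformation $S_n=(1/X_0:\cdots:1/X_n)$ has $d_k=\binom nk$. Their Theorem~1 asserts the same for every determinantal transformation with generically reduced base scheme. Later, Cid-Ruiz \cite[Thm.~B]{Cid} proved this formula, as a case of one for all Hilbert--Burch matrices, under the condition $G_{n+1}$ recalled below. Cid-Ruiz, Polini and Ulrich \cite{CPU} showed that $d_k\le\binom nk$ always holds.

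We show that generic reducedness does not imply the formula when $n\ge4$, and we find the optimal bounds that it does imply. They belong to a sequence of bounds indexed by an integer $r$, $1\le r\le n$, which is the codimension up to which the singularities of $B$ are controlled. We use two conditions.

Put $D_c=\{x\in\proj^n:\rank M(x)\le n-c\}$. The Artin--Nagata condition $G_{r+1}$ of \cite{AN} means that
\[\codim D_c>c\qquad\text{for }1\le c\le r,\]
the empty set having infinite codimension. In characteristic zero, we say that $F$ satisfies $(K_r)$ if the pair $(\proj^n,B)$ is Kawamata log terminal outside a closed subset of codimension $>r$ in $\proj^n$ (see Section~\ref{sec3}). This holds if the singular locus of $B$ has codimension $>r$ in $\proj^n$. In particular $(K_1)$ always holds, and $(K_2)$ holds if $B$ is generically reduced.

\begin{teo}\label{teo1}
Let $F$ be a determinantal Cremona transformation of $\proj^n$ over a field of characteristic zero.

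\noindent{\rm(i)} If $B$ is generically reduced, then
\[\binom{n-k+2}{2}\le d_k\le\binom nk\qquad\text{for }2\le k\le n.\]

\noindent{\rm(ii)} More generally, if $F$ satisfies $(K_r)$, then $d_k=\binom nk$ for $k\le r$, and
\[\binom{n-k+r}{r}\le d_k\le\binom nk\qquad\text{for }r\le k\le n.\]

In each of these classes, and for every $n$, one transformation attains all the lower bounds and one attains all the upper bounds.
\end{teo}

The other results hold in any characteristic. Let $Z\subset\proj^n\times\proj^n$ be the scheme defined by $(Y_0,\dots,Y_n)M(X)=0$, and let $p_1,p_2$ be the projections. The graph of $F$ is an irreducible component of $Z$. We call the other ones \emph{excess components}.

\begin{teo}\label{teo2}
Let $F$ be a determinantal Cremona transformation of $\proj^n$.

\noindent{\rm(i)} For each $k$ we have $d_k\le\binom nk$. Equality holds if and only if no excess component $W$ satisfies both $\dim p_1(W)\ge n-k$ and $\dim p_2(W)\ge k$.

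\noindent{\rm(ii)} We have $d_k=\binom nk$ for all $k\le r$ if and only if $G_{r+1}$ holds. In particular, $F$ has the multidegrees, or equivalently the Segre numbers, of $S_n$ if and only if $G_{n+1}$ holds.
\end{teo}

A \emph{Ferrers diagram} is a subset $\Lambda\subset\{0,\dots,n\}^2$ which is stable under decreasing either coordinate. Let $N_k(\Lambda)$ be the number of paths in $\Lambda$ from $(k,0)$ to $(0,n-k)$ with steps $(-1,0)$ and $(0,1)$.

\begin{teo}\label{teo3}
Let $1\le r\le n$, and let $\Lambda$ be a Ferrers diagram containing $(n,0)$ and $(r,n)$. Let $M$ be general among the matrices whose row $j$, for $0\le j\le n$, involves only the variables $X_i$ with $(i,j)\in\Lambda$. Then $M$ defines a determinantal Cremona transformation $F_\Lambda$ with
\[d_k=N_k(\Lambda),\qquad 0\le k\le n.\]
It satisfies $G_{r+1}$, and also $(K_r)$ in characteristic zero. Its base scheme is generically reduced if $r\ge2$.
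\end{teo}

\begin{cor}\label{cor4}
Let $n\ge3$.

\noindent{\rm(i)} Every determinantal Cremona transformation has $d_k\ge n-k+1$ for $1\le k\le n$, and one of them attains all these bounds.

\noindent{\rm(ii)} For $1\le r<n$, the values of $\deg F^{-1}$ under $G_{r+1}$ are exactly $r+1,\dots,n$. Its values when $B$ is generically reduced are exactly $3,\dots,n$.

\noindent{\rm(iii)} For every subset $J\subset\{3,\dots,n-1\}$ there is a determinantal Cremona transformation with generically reduced base scheme such that $d_k=\binom nk-1$ for $k\in J$ and $d_k=\binom nk$ for $k\notin J$.
\end{cor}

So \cite[Thm.~1]{GSP} is true for $n\le3$ and false for every $n\ge4$; Example~\ref{ex1} is an explicit counterexample. The computations for $S_n$ in that paper are not affected.

The inequality in Theorem~\ref{teo2}(i) and the sufficiency of $G_{r+1}$ in (ii) are contained in \cite{CPU} and \cite{Cid}; we reprove them along the way. The scheme $Z$ is a classical tool, which Bignalet-Cazalet \cite{Big} combined with mixed volumes to compute the multidegrees of other determinantal maps. Our extremal matrices have rank one modulo $r+1$ variables. Rees algebras and special fibres of matrices of this shape were studied in \cite{DRS} and \cite{CPW}, and the number $\binom{n-k+r}{r}$ is the degree of the determinantal special fibres found in \cite{CPW}. The point of Theorem~\ref{teo1} is that no other matrix satisfying $(K_r)$ gives a smaller value. Its proof verifies for $F(P)$ the condition $\mathrm{ND}(r)$ of Ahn, Han and Kwak \cite{AHK}. It uses a Koszul complex on a resolution of singularities, in the spirit of the closure operation of \cite{EMRS}.

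We do not know whether the lower bound in Theorem~\ref{teo1}(ii) holds under $G_{r+1}$ alone, or in positive characteristic. Corollary~\ref{cor4} gives both extensions for $r=1$ and for $k=n-1$. For $k\le n-2$ we do not determine which values between the two bounds occur.

\section{Excess components and multidegrees}\label{sec2}

Let $M$ be an $(n+1)\times n$ matrix of linear forms whose maximal minors have no common factor, and let $F$ be the rational map they define. Write
\[(b_1,\dots,b_n)=(Y_0,\dots,Y_n)M(X)\]
for the bilinear equations of $Z$. Every component of $Z$ has dimension at least $n$. The fibre of $Z$ over $x\in\proj^n$ is a linear space of dimension $n-\rank M(x)$. Over $\proj^n\setminus B$ the scheme $Z$ is the graph of $F$, whose closure we denote by $\Gamma$. Hence the excess components lie over $B$.

Throughout, $P$ and $L$ are general linear subspaces of the first and second factors, of dimensions $k$ and $n-k$. The product $P\times L$ misses any prescribed closed set of dimension $<n$. In particular $\Gamma\cap(P\times L)$ is finite and lies over $\proj^n\setminus B$. Its length is
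\[d_k=\int_\Gamma h_1^{n-k}h_2^k,\]
where $h_1,h_2$ are the two hyperplane classes. The map $F$ is birational if and only if $d_n=1$. In that case $\Gamma\cap(P\times L)$ is isomorphic to the general linear section $F(P)\cap L$, so it consists of $d_k$ distinct points. The Segre numbers $s_j$ of $B$ are related to the multidegrees by the triangular system
\begin{equation}\label{segre}
d_k=n^k-\sum_{\ell=2}^k\binom k\ell n^{k-\ell}s_{n-\ell},\qquad 2\le k\le n
\end{equation}
(see \cite[Prop.~5]{GSP}).

\begin{lem}\label{lem5}
Condition $G_{r+1}$ holds if and only if $\codim p_1(W)>r$ for every excess component $W$. It holds for $r=2$ if $B$ is generically reduced.
\end{lem}

\begin{proof}
Let $W$ be an excess component and put $c=\codim p_1(W)$. Since $\dim W\ge n$, the fibres of $W\to p_1(W)$ have dimension at least $c$. So $p_1(W)\subset D_c$, and $G_{r+1}$ fails if $c\le r$.

Conversely, let $D\subset D_c$ be irreducible of codimension at most $c$, with $1\le c\le r$. The part of $Z$ over $D$ has an irreducible component of dimension at least $n$ which dominates $D$. This component is not contained in $\Gamma$, because $\Gamma$ is irreducible of dimension $n$ and dominates $\proj^n$. It therefore lies in an excess component $W$, and $\codim p_1(W)\le r$.

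Finally, the maximal minors vanish to order at least $c$ at each point of $D_c$. Thus $D_2$ lies in the singular locus of $B$, which has codimension at least $3$ in $\proj^n$ when $B$ is generically reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
(i) The Segre embedding of $P\times L$ has dimension $n$ and degree $\binom nk$, and $Z\cap(P\times L)$ is its intersection with $n$ hyperplanes. This intersection is the disjoint union of the $d_k$ simple points of $\Gamma\cap(P\times L)$ and of the part lying on excess components. If the second part is empty, B\'ezout's theorem gives $d_k=\binom nk$. Otherwise $d_k<\binom nk$, because a linear section of a projective variety has at most as many irreducible components as the degree of the variety \cite[Ex.~12.3.1]{Ful}.

It remains to decide when an excess component $W$ meets $P\times L$. The inequalities $\dim p_1(W)\ge n-k$ and $\dim p_2(W)\ge k$ are clearly necessary. Suppose that they hold. Since $n\le\dim W\le\dim p_1(W)+\dim p_2(W)$, there are integers $a,b$ with
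\[a+b=\dim W,\qquad n-k\le a\le\dim p_1(W),\qquad k\le b\le\dim p_2(W).\]
By \cite[Thm.~A]{CCLMZ}, for an irreducible $W$ and $a+b=\dim W$, the number $\int_W h_1^ah_2^b$ is positive exactly when $a\le\dim p_1(W)$ and $b\le\dim p_2(W)$. So $W$ meets every product of linear subspaces of codimensions $a$ and $b$, and therefore meets $P\times L$.

(ii) If $G_{r+1}$ holds, then Lemma~\ref{lem5} and (i) give $d_k=\binom nk$ for $k\le r$. If it fails, some excess component $W$ has $c=\codim p_1(W)\le r$. The fibres of $W\to p_1(W)$ have dimension at least $c$, so $\dim p_2(W)\ge c$. Then $d_c<\binom nc$ by (i). The assertion on Segre numbers follows from \eqref{segre}.
\end{proof}

\section{Linear sections and vanishing}\label{sec3}

In this section $F$ is a determinantal Cremona transformation and $Q\subset\proj^n$ is a general linear subspace of dimension $r$. We put $Z_Q=Z\cap(Q\times\proj^n)$, and we write $R_j$ for the space of forms of degree $j$ in $Y_0,\dots,Y_n$.

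\begin{lem}\label{lem6}
Assume $G_{r+1}$. Then $Z_Q$ is an integral complete intersection in $Q\times\proj^n$, birational to $Q$. For $0\le j\le r$, the map $R_j\to H^0(Z_Q,\calo(0,j))$ is bijective and $H^i(Z_Q,\calo(0,j))=0$ for $i>0$. In particular, no hypersurface of degree $\le r$ contains $F(Q)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem5}, $Q\times\proj^n$ misses the excess components. It meets $\Gamma\cap p_1^{-1}(B)$ in dimension $<r$. Every component of $Z_Q$ has dimension at least $r$, so $Z_Q$ is supported on the closure of the graph of $F|_{Q\setminus B}$. Thus $Z_Q$ is an irreducible complete intersection. It is generically reduced, hence reduced.

The Koszul complex of $b_1,\dots,b_n$ resolves $\calo_{Z_Q}(0,j)$ by direct sums of the sheaves $\calo(-i,j-i)$ on $Q\times\proj^n$, with $0\le i\le n$. For $1\le i\le r$ the sheaf $\calo_Q(-i)$ has no cohomology. For $r<i\le n$ we have $-n\le j-i<0$, so $\calo_{\proj^n}(j-i)$ has no cohomology. By the K\"unneth formula only the term $i=0$ contributes, and the lemma follows.
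\end{proof}

For the rest of this section the characteristic is zero. Let $\pi:V\to\proj^n$ be a log resolution of the ideal of $B$, with $\cali_B\calo_V=\calo_V(-E)$, and let $\varphi=F\circ\pi:V\to\proj^n$ be the induced morphism. The pullbacks $H_1$ and $H_2$ of a hyperplane by $\pi$ and $\varphi$ satisfy $H_2\sim nH_1-E$. Condition $(K_r)$ means that
\[K_{V/\proj^n}-E\]
is effective over the complement of a closed set of codimension $>r$. Equivalently, the multiplier ideal of $\cali_B$ is trivial on this complement, so the condition does not depend on $\pi$ \cite[\S9.2]{Laz}. Over an open set where $B$ is smooth we may take for $\pi$ the blowing-up of $B$, and then $K_{V/\proj^n}=E$. This justifies the remarks made before Theorem~\ref{teo1}.

By Bertini's theorem, $V_Q=\pi^{-1}(Q)$ is smooth of pure dimension $r$ and has no component in the exceptional locus of $\pi$. So it is irreducible and birational to $Q$. The same applies to $V_P=\pi^{-1}(P)$.

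\begin{lem}\label{lem7}
Assume $(K_r)$. Then $G_{r+1}$ holds. For $0\le j\le r$, the map $R_j\to H^0(V_Q,\calo(jH_2))$ is bijective and $H^i(V_Q,\calo(jH_2))=0$ for $i>0$.
\end{lem}

\begin{proof}
Suppose that $D\subset D_c$ is irreducible of codimension $c'\le c\le r$. Choose $\pi$ so that $V$ contains the exceptional divisor obtained by blowing up the generic point of $D$. Its coefficient is $c'-1$ in $K_{V/\proj^n}$ and at least $c$ in $E$. This contradicts $(K_r)$, so $G_{r+1}$ holds.

Lemma~\ref{lem6} now applies, and $\nu=(\pi,\varphi):V_Q\to Z_Q$ is birational. By adjunction,
\[\omega_{Z_Q}\simeq\calo_{Z_Q}(n-r-1,-1),\qquad K_{V_Q}\sim\bigl(K_{V/\proj^n}-(r+1)H_1\bigr)|_{V_Q}.\]
It follows that
\[\omega_{V_Q}\otimes\nu^*\omega_{Z_Q}^{-1}\simeq\calo_{V_Q}(K_{V/\proj^n}-E).\]
A general $Q$ misses any closed set of codimension $>r$, so by $(K_r)$ this sheaf has a nonzero section. The section gives a nonzero map $\omega_{Z_Q}\to\nu_*\omega_{V_Q}$.

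Compose this map with the trace $\nu_*\omega_{V_Q}\to\omega_{Z_Q}$, which is injective. We get a nonzero endomorphism of an invertible sheaf on an integral projective scheme, hence an isomorphism. So the trace is an isomorphism. We conclude as in Kempf's criterion for rational singularities \cite[Ch.~I, \S3]{KKMS}. The Grauert--Riemenschneider theorem \cite[Thm.~4.3.9]{Laz} gives $\mathbf R\nu_*\omega_{V_Q}\simeq\omega_{Z_Q}$, and Grothendieck duality then gives $\mathbf R\nu_*\calo_{V_Q}\simeq\calo_{Z_Q}$. The lemma follows from Lemma~\ref{lem6} and the projection formula.
\end{proof}

Knowing that $F(P)$ lies on no hypersurface of degree $r$ is not enough for the bound we want. For instance, the Veronese surface in $\proj^4$ lies on no quadric and has degree $4<\binom42$ (see \cite{AHK}). The next proposition shows that the cohomological information of Lemma~\ref{lem7} is enough.

\begin{pro}\label{pro8}
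Let $V'$ be a smooth projective variety of dimension $k$ in characteristic zero. Let $V'\to\proj^n$ be a morphism which is generically finite onto its image, and let $H$ be the pullback of a hyperplane. Let $1\le r\le k$. Suppose that a closed subscheme $T\subset V'$ satisfies, for $0\le j\le r$,
\[R_j\xrightarrow{\ \sim\ }H^0(T,\calo(jH))\qquad\text{and}\qquad H^i(T,\calo(jH))=0\ \text{ for }i>0.\]
Then $H^k\ge\binom{n-k+r}{r}$.
\end{pro}

\begin{proof}
Let $A\subset R_1$ be a general subspace of dimension $k$. Its zero scheme $\Sigma\subset V'$ is finite of length $H^k$. The sheaf $\calo_\Sigma(rH)$ is resolved by the Koszul complex $\calk$ with terms
\[\calk^{-i}=\textstyle\bigwedge^iA\otimes\calo_{V'}((r-i)H),\qquad 0\le i\le k.\]
Let $\calk'\subset\calk$ be the subcomplex formed by the terms with $i\le r$, and put $\calk''=\calk/\calk'$.

The hypercohomology group $\hyp^{-1}(V',\calk'')$ has a filtration whose quotients are subquotients of the groups
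\[H^{i-1}(V',\calk^{-i}),\qquad r<i\le k.\]
Here $r-i<0$ and $i-1<k$. The Kawamata--Viehweg theorem \cite[Thm.~4.3.1]{Laz} says that the inverse of a nef and big line bundle on $V'$ has no cohomology in degrees $<k$. Since $H$ is nef and big, all these groups vanish. The long exact sequence gives an injection
\[\hyp^0(V',\calk')\hookrightarrow\hyp^0(V',\calk)=H^0(\Sigma,\calo_\Sigma(rH)).\]

On the other hand, the terms of $\calk'|_T$ have no higher cohomology, and their spaces of sections are $\bigwedge^iA\otimes R_{r-i}$. Therefore $\hyp^0(T,\calk'|_T)=R_r/AR_{r-1}$, and the composition
\[R_r\longrightarrow\hyp^0(V',\calk')\longrightarrow\hyp^0(T,\calk'|_T)=R_r/AR_{r-1}\]
is the quotient map. Its target is the space of forms of degree $r$ on the linear subspace of dimension $n-k$ defined by $A$. So no nonzero form of degree $r$ on this subspace vanishes on $\Sigma$, and
\[H^k\ge\dim\hyp^0(V',\calk')\ge\dim R_r/AR_{r-1}=\binom{n-k+r}{r}.\qedhere\]
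\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{teo1}]
Part (i) is the case $r=2$ of (ii). Assume $(K_r)$. Lemma~\ref{lem7} and Theorem~\ref{teo2} give the equalities for $k\le r$ and the upper bounds. For $k\ge r$, choose a general flag $Q\subset P$. The morphism $\varphi$ maps $V_P$ birationally onto $F(P)$, which has degree $d_k$. By Lemma~\ref{lem7}, Proposition~\ref{pro8} applies to $V'=V_P$ and $T=V_Q$. It gives $d_k\ge\binom{n-k+r}{r}$.
\end{proof}

\section{Ferrers diagrams and lattice paths}

The characteristic is again arbitrary. For a Ferrers diagram $\Lambda$, let $\langle\Lambda\rangle$ be the span of the monomials $X_iY_j$ with $(i,j)\in\Lambda$. Choosing $M$ as in Theorem~\ref{teo3} amounts to choosing $b_1,\dots,b_n$ general in $\langle\Lambda\rangle$. Put
\[\Lambda_k=\{(i,j)\in\Lambda:\ i\le k,\ j\le n-k\},\]
and let $T_k$ be the projective toric variety parametrized by the monomials of $\Lambda_k$. The following count is well known (see \cite{CN}, \cite{Wang}); we include the short proof.

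\begin{lem}\label{lem9}
If $\Lambda$ contains $(n,0)$ and $(0,n)$, then $T_k$ has dimension $n$ and degree $N_k(\Lambda)$.
\end{lem}

\begin{proof}
Order $\Lambda_k$ by setting $(i,j)\preceq(i',j')$ when $i\ge i'$ and $j\le j'$. The degree $t$ part of the coordinate ring of $T_k$ has a basis of monomials $\prod_{l=1}^tX_{i_l}Y_{j_l}$ with $(i_l,j_l)\in\Lambda_k$.

Suppose that two factors $(i,j)$ and $(i',j')$ are incomparable, say $i<i'$ and $j<j'$. Replace them by $(i,j')$ and $(i',j)$, which also belong to $\Lambda_k$. The monomial is unchanged and $\sum i_lj_l$ decreases. So each monomial is the product along a weakly increasing sequence in $\Lambda_k$. This sequence is unique, since it is recovered by sorting the indices. For $t\ge1$ the Hilbert function is therefore $\sum_C\binom{t-1}{|C|-1}$, where $C$ runs over the nonempty chains of $\Lambda_k$.

A chain has at most $n+1$ elements, and those with $n+1$ elements are the paths counted by $N_k(\Lambda)$. At least one such path exists, along the axes. The leading term of the Hilbert polynomial is thus $N_k(\Lambda)\,t^n/n!$.
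\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}]
Let $U\subset\proj^n$ be the complement of the subspace $X_0=\cdots=X_r=0$. Every matrix of linear forms in $X_0,\dots,X_r$ has the prescribed shape. Hence, for $x\in U$, the evaluation $M\mapsto M(x)$ maps onto the space of all $(n+1)\times n$ matrices. A dimension count gives
\[\codim(D_c\cap U)\ge c(c+1)\]
for general $M$. Since $\proj^n\setminus U$ has codimension at least $r+1$, condition $G_{r+1}$ holds. In particular the minors have no common factor. They are all nonzero, again by the surjectivity of evaluation. The part of $Z$ over $B\cap U$ has dimension at most $\max_{c\ge1}(n-c(c+1)+c)<n$, so no excess component meets $U\times\proj^n$.

\emph{Multidegrees.} Let $\Omega=\{X_0Y_0\ne0\}\subset U\times\proj^n$. This open set meets $\Gamma$. So $\Gamma\cap(P\times L)$ lies in $\Omega$, and it lies over $\proj^n\setminus B$, where $Z$ and $\Gamma$ agree as schemes. Thus $d_k$ is the length of $Z\cap\Omega\cap(P\times L)$.

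The triple $(M,P,L)$ is general, so we may compute this length by fixing $P$ and $L$ first. Take $X_0,\dots,X_k$ as coordinates on $P$ and $Y_0,\dots,Y_{n-k}$ as coordinates on $L$. Each remaining variable restricts to a combination of variables of smaller index. As $\Lambda$ is a Ferrers diagram, the restriction of $\langle\Lambda\rangle$ to $P\times L$ is exactly $\langle\Lambda_k\rangle$. This space contains $X_iY_0$ for $i\le k$ and $X_0Y_j$ for $j\le n-k$. It therefore embeds $\Omega\cap(P\times L)$ as a dense open subset of $T_k$, and the $b_l$ become $n$ general hyperplanes. By Lemma~\ref{lem9} they cut out $N_k(\Lambda)$ simple points, all in this open subset. Hence $d_k=N_k(\Lambda)$. In particular $d_n=1$, so $F_\Lambda$ is birational.

\emph{Generic reducedness.} Let $r\ge2$. On the plane $\Pi$ where $X_i=0$ for all $i>2$, the matrix $M$ restricts to a general matrix of linear forms. It is an open condition that the minors of such a matrix define a finite reduced scheme. The condition is satisfied by the restriction of the matrix of $S_n$ to a general plane. So $B\cap\Pi$ is finite and reduced. At each of its points the tangent space of $B$ has codimension at least $2$, so $B$ is smooth there. Every component of $B$ meets $\Pi$, hence $B$ is generically reduced.

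\emph{Condition $(K_r)$.} Assume characteristic zero and use the notation of Section~\ref{sec3}. The system $\langle\Lambda\rangle$ has no base point on $U\times\proj^n$. By Bertini's theorem $Z_U=Z\cap(U\times\proj^n)$ is smooth. It is the part of $\Gamma$ over $U$, and its canonical sheaf is $\calo(-1,-1)$. The relative canonical divisor $\Delta$ of the birational morphism $\pi^{-1}(U)\to Z_U$ is effective, and on $\pi^{-1}(U)$ we have
\[\Delta\sim K_V+H_1+H_2\sim K_{V/\proj^n}-E.\]
Both $\Delta$ and $K_{V/\proj^n}-E$ are $\pi$-exceptional. Their difference is then the divisor of a rational function with no zero or pole in codimension one on $\proj^n$, that is, of a constant. So $K_{V/\proj^n}-E=\Delta\ge0$ over $U$.
\end{proof}

\section{Remaining proofs and examples}

For $1\le r\le n$ consider the diagram
\[\Lambda^{(r)}=\{(i,j)\in\{0,\dots,n\}^2:\ i\le r\ \text{ or }\ j=0\}.\]
When $k\ge r$, a path starting at $(k,0)$ must follow the axis to $(r,0)$, and it is unconstrained from there on. Therefore
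\begin{equation}\label{extremal}
N_k(\Lambda^{(r)})=\binom nk\ \text{ for }k\le r,\qquad N_k(\Lambda^{(r)})=\binom{n-k+r}{r}\ \text{ for }k\ge r.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{teo1}]
By Theorem~\ref{teo3} and \eqref{extremal}, the lower bounds are attained by $F_{\Lambda^{(r)}}$ and the upper bounds by $F_{\Lambda^{(n)}}$. Both satisfy $(K_r)$, and both have generically reduced base scheme when $r\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4}]
(i) Condition $G_2$ always holds. By Lemma~\ref{lem6}, the image of a general line lies in no hyperplane, and so the same is true of $F(P)$ for $k\ge1$. The degree of a nondegenerate irreducible variety exceeds its codimension, so $d_k\ge n-k+1$. Equality holds for $F_{\Lambda^{(1)}}$.

(ii) Assume $G_{r+1}$. The image of a general hyperplane is a hypersurface of degree $d_{n-1}$ containing the image of a general $r$-dimensional subspace. Lemma~\ref{lem6} gives $d_{n-1}\ge r+1$, and Theorem~\ref{teo2} gives $d_{n-1}\le n$. By Lemma~\ref{lem5} this applies with $r=2$ when $B$ is generically reduced. Conversely, for $r+1\le m\le n$, the transformation $F_{\Lambda^{(m-1)}}$ satisfies $G_{r+1}$ and has $d_{n-1}=m$. Its base scheme is generically reduced if $m\ge3$.

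(iii) Let $\Lambda$ be obtained from $\{0,\dots,n\}^2$ by removing, for each $k\in J$, the points with $i\ge k$ and $j\ge n-k$. It is a Ferrers diagram containing $(2,n)$ and $(n,0)$. The rectangle $\{0,\dots,k\}\times\{0,\dots,n-k\}$ loses no point if $k\notin J$, and loses only its corner $(k,n-k)$ if $k\in J$. Exactly one of the $\binom nk$ paths passes through this corner. Now apply Theorem~\ref{teo3}.
\end{proof}

\begin{exe}\label{ex1}
Let $\ell,\ell'$ be general linear forms in $X_0,X_1,X_2$. The matrix
\[M=\begin{pmatrix}
-X_0&-X_0&-X_3&-X_4\\
X_1&0&0&0\\
0&X_2&0&0\\
0&0&\ell&0\\
0&0&0&\ell'
\end{pmatrix}\]
defines the quartic transformation of $\proj^4$
\[F=(X_1X_2\ell\ell':X_0X_2\ell\ell':X_0X_1\ell\ell':X_1X_2X_3\ell':X_1X_2X_4\ell).\]
Its base scheme has degree $10$ and contains ten distinct planes. Six are cut out by pairs of the forms $X_1,X_2,\ell,\ell'$, and the other four have ideals $(X_0,X_1)$, $(X_0,X_2)$, $(X_3,\ell)$ and $(X_4,\ell')$. Hence $B$ is reduced. Let $q,q'$ be the values of $\ell,\ell'$ at $(Y_1Y_2,Y_0Y_2,Y_0Y_1)$. Then
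\[F^{-1}=(Y_0Y_1Y_2:Y_0^2Y_2:Y_0^2Y_1:qY_3:q'Y_4)\]
is cubic. The multidegrees of $F$ are $(1,4,6,3,1)$. By \eqref{segre} its Segre numbers $(s_2,s_1,s_0)$ are $(10,-59,239)$, whereas those of $S_4$ are $(10,-60,255)$.

The only excess component is
\[W=\{X_0=X_1=X_2=0\}\times\{Y_0=0\}\simeq\proj^1\times\proj^3.\]
When general determinantal transformations specialize to $F$, their graphs specialize to $\Gamma\cup W$. So a fibre of the blowing-up of a flat family of base schemes can be larger than the blowing-up of the fibre. This is the gap in the proof of \cite[Thm.~1]{GSP}.
\end{exe}

\begin{exe}
Suppose that $B$ is generically reduced. For $n=4$ the possible multidegrees are exactly $(1,4,6,3,1)$ and $(1,4,6,4,1)$, by Lemma~\ref{lem5}, Theorem~\ref{teo2} and Corollary~\ref{cor4}. For $n=5$, Ferrers diagrams give
\[(d_3,d_4)=(6,3),\ (9,4),\ (9,5),\ (10,4),\ (10,5).\]
The third of these transformations has the same degree and inverse degree as $S_5$, but different multidegrees.

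For any $n\ge3$, formula \eqref{segre} gives $s_{n-3}(F)-s_{n-3}(S_n)=\binom n3-d_3$. In characteristic zero, Theorem~\ref{teo1} therefore yields the sharp bounds
\[0\le s_{n-3}(F)-s_{n-3}(S_n)\le\binom{n-1}3.\]
\end{exe}

\begin{exe}
Multidegrees always form a log-concave sequence \cite[\S1.6]{Laz}, but this does not account for Theorem~\ref{teo1}, even together with Corollary~\ref{cor4}. For $n=9$ the sequence
\[(1,9,36,27,18,12,8,5,3,1)\]
is log-concave, is bounded by $\binom9k$, and has $d_2=\binom92$ and $d_8=3$. It violates the lower bound of Theorem~\ref{teo1}(i) for every $k$ from $3$ to $7$. In characteristic zero, the smallest sequence that occurs with generically reduced base scheme is
\[(1,9,36,28,21,15,10,6,3,1).\]
\end{exe}

\end{document}
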